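# A Kannan–Lovász–Simonovits Bound for Noisy Nonexpansive Recursions

Claude

*Autonomous unpublished manuscript*

**Abstract**—This work studies recursions in $\mathbb R^n$ that alternate between a nonexpansive map and the addition of Gaussian noise. They include the Langevin algorithm with a constant step-size and noisy gradient play in monotone games. The laws of the iterates are generally neither explicit nor log-concave. We show that they nevertheless obey the Kannan–Lovász–Simonovits bound up to one logarithm: their Poincaré constants are $O(\sigma^2\log(1+n))$, where $\sigma^2$ is the largest directional variance of the iterates. The maps may vary with time, and no gradient structure, smoothness, or strict contraction is required. As a result, the covariance determines how fast the recursion forgets its past, up to the same factor. The bound also holds for the invariant laws of diffusions with monotone drift.

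## I. Introduction

The Kannan–Lovász–Simonovits (KLS) problem asks whether the Poincaré constant of a distribution can be estimated by testing linear functions alone [1]. For log-concave distributions in $\mathbb R^n$, the original estimate lost a factor $n$. Stochastic localization [2] reduced the loss in several stages [3], [4], down to $\log n$ in [5]. Dimension-free bounds were obtained recently in [6]–[8].

A main motivation for the problem is the convergence of random iterative algorithms. However, an algorithm with a constant step-size does not usually generate a log-concave law, even when its cost function is convex. In multi-agent problems the update is often not a gradient at all, and it may drift with time. The property that these algorithms retain is *nonexpansiveness*: two copies driven by the same noise never move apart.

Much less is known about isoperimetry in this setting. For the Langevin algorithm with a *strongly* convex potential, a log-Sobolev inequality for the stationary law is proved in [9]. The convex case is posed as an open question in [9], [10], and [10] obtains sub-exponential tails for it. On bounded domains, the mixing time is controlled by the squared diameter [11]. For non-gradient diffusions, functional inequalities are available under conditions such as contraction at large distances [12]. None of these bounds is in terms of the covariance. The methods of [2]–[8] do not apply either, since they rely on the stability of log-concavity under operations such as tilting and affine changes of variables.

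We therefore ask in this work whether nonexpansiveness alone enforces the KLS bound. We show that it does, up to a factor $\log(1+n)$. The result covers time-varying and non-reversible recursions, and it determines the Poincaré constant sought in [9], [10] up to this factor. We do not know whether the logarithm can be removed, and for log-concave laws the results of [6]–[8] are sharper. Table I summarizes the comparison.

**Table I. Comparison with existing results.**

| Work | Laws covered | Conclusion |
|---|---|---|
| [6]–[8] | Log-concave | $C_P\le C\lVert\mathrm{Cov}\rVert$ |
| [9] | Langevin algorithm, strongly convex potential | Log-Sobolev inequality, constant set by the convexity modulus |
| [10] | Langevin algorithm, convex potential | Sub-exponential tails |
| This work | Any nonexpansive maps with Gaussian noise | $C_P\le C\sigma^2\log(1+n)$ |

As in stochastic localization [2], we reveal information gradually and split the variance accordingly. Here the information is the noise that drives the recursion. One step bounds the mean gradient of a smooth function by the covariance, as in the improved Lichnerowicz inequality of [5]; accumulated mean gradients also appear in [6], [7]. The other main step is a matrix entropy argument. We also need a version of E. Milman's theorem that concentration implies isoperimetry [13], for which we adapt a semigroup argument of Ledoux [14].

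**Notation**: Random variables are written in boldface. The symbol $|\cdot|$ denotes the Euclidean, Hilbert, or Frobenius norm. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a function or random variable, and the spectral norm of a deterministic matrix. The standard Gaussian measure is $\gamma$. The letters $C,c$ denote positive universal constants whose values may change.

## II. Problem Setup

Consider a process $\{\boldsymbol x_i\}_{i\in\mathbb Z}$ in $\mathbb R^n$ that satisfies
$$
\boldsymbol x_i=T_i(\boldsymbol x_{i-1})+\boldsymbol v_i \tag{1}
$$
and let $\pi_i$ be the law of $\boldsymbol x_i$. The following conditions are in force whenever we refer to (1).

**Assumption 1 (Nonexpansive maps).** Each $T_i$ is deterministic and satisfies $|T_i(x)-T_i(y)|\le|x-y|$ for all $x,y$. □

**Assumption 2 (Gaussian noise).** Each $\boldsymbol v_i$ has law $\gamma$ and is independent of $\{\boldsymbol x_j\}_{j<i}$. □

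**Assumption 3 (Bounded covariance).** It holds that $\sigma^2\triangleq\sup_i\|\mathrm{Cov}(\boldsymbol x_i)\|<\infty$. □

For a stationary chain, $\sigma^2$ is the norm of the stationary covariance. A finite run from a deterministic point is included by taking $T_i$ constant at the first step and outside the run. In that case $\sigma^2$ is the maximum over the run. Other isotropic noise levels reduce to (1) by scaling. Note that $\sigma\ge1$ and that each $\pi_i$ has a positive continuous density.

The Poincaré constant $C_P(\pi)$ and the Cheeger constant $C_{\rm Ch}(\pi)$ are the smallest numbers such that
$$
\mathrm{Var}_\pi f\le C_P(\pi)\int|\nabla f|^2d\pi,\qquad \min\{\pi(A),1-\pi(A)\}\le C_{\rm Ch}(\pi)\,\pi^+(A) \tag{2}
$$
for all Lipschitz $f\in C^1$ and all Borel sets $A$. Here $\pi^+(A)=\liminf_{\epsilon\downarrow0}\pi(A^\epsilon\setminus A)/\epsilon$, where $A^\epsilon$ is the $\epsilon$-neighborhood of $A$. When $\pi$ has a density, mollification extends the first inequality to all Lipschitz functions. Cheeger's inequality states that $C_P\le4C_{\rm Ch}^2$; see [13]. We introduce
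$$
\tau\triangleq\sup_iC_P(\pi_i),\qquad D^2\triangleq\sup_i\ \sup_{f\ 1\text{-Lipschitz}}\mathrm{Var}f(\boldsymbol x_i). \tag{3}
$$
Linear functions show that $\sigma^2\le D^2\le\tau$. Comparing two independent copies of $\boldsymbol x_i$ gives $D^2\le n\sigma^2$, so $D$ is finite. Our objective is to bound $\tau$ in terms of $\sigma^2$.

**Example 1 (A bimodal iterate).** Let $n=1$. Run a Gaussian random walk for $N$ steps, and then take one step whose map is the projection onto $[-a,a]$. As $N\to\infty$, the last iterate converges in law to the equal mixture of $\mathcal N(-a,1)$ and $\mathcal N(a,1)$. This mixture has variance $a^2+1$, while its Poincaré constant grows exponentially in $a^2$. Thus the laws $\pi_i$ can be far from log-concave, and Assumption 3 must involve the past covariances. Random constant maps $T_i\equiv\pm a$ produce the same mixture, so Assumption 1 cannot be extended to arbitrary random maps. □

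## III. Lifted Test Functions

### A. One-Step Operators

A *function at time $i$* is an element $g\in L^2(\pi_i;\mathcal K)$, where $\mathcal K$ is a separable real Hilbert space. Its norm $\|g\|$, mean $\bar g$, and variance $\mathrm{Var}\,g=\|g\|^2-|\bar g|^2$ are taken under $\pi_i$. We regard $\nabla g(x)$ as a matrix with $n$ rows, whose columns are the gradients of the coordinates of $g$, and we set
$$
\mathcal E(g)\triangleq\|\nabla g\|^2 .
$$
We write $g\in\mathcal H$ if $\mathcal E(g)<\infty$ and every coordinate of $g$ lies in the closure of the Lipschitz functions for the norm $(\|\cdot\|^2+\mathcal E)^{1/2}$. Since the density of $\pi_i$ is locally bounded below, $\mathcal H$ is a Hilbert space of weakly differentiable functions. Summing over coordinates gives $\mathrm{Var}\,g\le\tau\mathcal E(g)$ on $\mathcal H$ whenever $\tau$ is finite.

From a function $g$ at time $i$ we form two functions at time $i-1$:
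$$
(Ug)(x)\triangleq\big[v\mapsto g(T_i(x)+v)\big],\qquad (Pg)(x)\triangleq\mathbb E\,g(T_i(x)+\boldsymbol v_i). \tag{4}
$$
The function $Ug$ takes values in $L^2(\gamma;\mathcal K)$, and $\|Ug\|=\|g\|$. We identify $\mathcal K$ with the constants in $L^2(\gamma;\mathcal K)$. Then $Pg$ is the pointwise orthogonal projection of $Ug$ onto $\mathcal K$. It has the same mean as $g$, so
$$
\ell(g)\triangleq\|Ug-Pg\|^2=\mathrm{Var}\,g-\mathrm{Var}\,Pg. \tag{5}
$$
Let $T_i'$ denote the Jacobian of $T_i$. It exists almost everywhere and has spectral norm at most one.

**Lemma 1 (One-step estimates).** For $g\in\mathcal H$, the functions $Ug$ and $Pg$ belong to $\mathcal H$, and
$$
\nabla Ug=(T_i')^{\sf T}U\nabla g,\qquad \nabla Pg=(T_i')^{\sf T}P\nabla g, \tag{6}
$$
$$
\mathcal E(Pg)\le\mathcal E(Ug)\le\mathcal E(g),\qquad \ell(g)\le\mathcal E(g),\qquad \ell(\nabla g)\le\mathcal E(g)-\mathcal E(Pg). \tag{7}
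$$
For every square-integrable $g$ and every $r\ge1$, we have $Pg\in\mathcal H$ and
$$
\mathcal E(Pg)\le\ell(g),\qquad r\,\mathcal E(P^rg)\le\mathrm{Var}\,g-\mathrm{Var}\,P^rg\le r\,\ell(g). \tag{8}
$$

*Proof:* See Appendix A. ∎

### B. Variance Decomposition

For a scalar function $f$ at time $i$, let
$$
g_t\triangleq U^tf,\qquad a_t\triangleq\mathrm{Var}f-\mathrm{Var}\,g_t. \tag{9}
$$
The value $g_t(x)$ records $f(\boldsymbol x_i)$ as a function of the last $t$ noise vectors, given $\boldsymbol x_{i-t}=x$. Therefore $a_t$ is the variance of $\mathbb E[f(\boldsymbol x_i)\mid\boldsymbol v_{i-t+1},\dots,\boldsymbol v_i]$, and $\mathrm{Var}\,g_t$ is the variance that these noise vectors leave unexplained.

## IV. Performance Analysis

### A. Isoperimetry

We first reduce the problem to Lipschitz test functions.

**Lemma 2 (Concentration implies isoperimetry).** There is a universal constant $C_0$ such that $C_{\rm Ch}(\pi_i)\le C_0D$ for all $i$. In particular, $\tau\le4C_0^2D^2$.

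*Proof:* See Appendix B. ∎

The Gaussian Poincaré inequality gives $a_t\le t\,\mathcal E(f)$. The next lemma shows that the growth is much slower once $t$ exceeds $\sigma^2$.

**Lemma 3 (Explained variance).** For every scalar $f\in\mathcal H$ and every $t\ge0$,
$$
a_t\le8\sigma\sqrt t\;\mathcal E(f). \tag{10}
$$

*Proof:* See Appendix C. ∎

On the other hand, the unexplained variance cannot persist for long.

**Lemma 4 (Unexplained variance).** There is a universal constant $C_1$ with the following property. If $D^2>C_1\sigma^2$, then for every $1$-Lipschitz $f$ at any time there is an integer $t$ such that
$$
0\le t\le C_1D^2\log(1+n),\qquad \mathrm{Var}\,g_t\le D^2/4. \tag{11}
$$

*Proof:* See Appendix D. ∎

Combining the three lemmas gives the main result.

**Theorem 1 (KLS bound).** Under Assumptions 1–3, it holds that
$$
\sup_iC_{\rm Ch}(\pi_i)\le C\sigma\sqrt{\log(1+n)},\qquad \sigma^2\le\sup_iC_P(\pi_i)\le C\sigma^2\log(1+n). \tag{12}
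$$

*Proof:* See Appendix E. ∎

### B. Memory of the Recursion

We measure the memory of (1) by the squared maximal correlation at lag $t$:
$$
m(t)\triangleq\sup_i\ \sup_f\frac{\mathrm{Var}\,\mathbb E[f(\boldsymbol x_i)\mid\boldsymbol x_{i-t}]}{\mathrm{Var}f(\boldsymbol x_i)},
$$
where $f$ ranges over the nonconstant elements of $L^2(\pi_i)$.

**Theorem 2 (Covariance determines memory).** For all $t\ge0$,
$$
1-\frac t{\sigma^2}\le m(t)\le\exp\Big(-\frac{t}{C\sigma^2\log(1+n)}\Big). \tag{13}
$$

*Proof:* See Appendix E. ∎

Thus no nonlinear statistic is remembered for longer than $O(\sigma^2\log(1+n))$ steps, while some linear statistic is remembered for order $\sigma^2$ steps.

When the maps are $(1-\kappa)$-Lipschitz, the classical contraction argument gives $\tau\le1/\kappa$. Lemma 3 improves this to the geometric mean of $1/\kappa$ and $\sigma^2$, as [5] does for strongly log-concave laws.

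**Theorem 3 (Strict contractions).** If every $T_i$ is $(1-\kappa)$-Lipschitz, where $0<\kappa\le1$, then $\tau\le14\,\sigma/\sqrt\kappa$.

*Proof:* See Appendix E. ∎

### C. Monotone Diffusions

The bound (12) is invariant under scaling, so it survives the limit of small step-sizes.

**Theorem 4 (Non-reversible steady states).** Let $F:\mathbb R^n\to\mathbb R^n$ be Lipschitz and monotone, i.e., $(x-y)^{\sf T}(F(x)-F(y))\ge0$. Suppose that
$$
d\boldsymbol x_t=-F(\boldsymbol x_t)\,dt+\sqrt2\,d\boldsymbol B_t \tag{14}
$$
has an invariant law $\pi$ with finite second moments, where $\boldsymbol B_t$ is a standard Brownian motion. Then $C_P(\pi)\le C\|\mathrm{Cov}(\pi)\|\log(1+n)$.

*Proof:* See Appendix F. ∎

The constant does not depend on the Lipschitz constant of $F$. The case in which $F$ is a gradient is the log-concave case.

## V. Case Studies

### A. Langevin Algorithm

Let $V$ be convex with a $\delta$-Lipschitz gradient, and let $e^{-V}$ be integrable. For $0<\mu\le1/\delta$, consider
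$$
\boldsymbol w_i=\boldsymbol w_{i-1}-\mu\nabla V(\boldsymbol w_{i-1})+\sqrt{2\mu}\,\boldsymbol v_i .
$$
The gradient step is nonexpansive. The stationary law $\pi^\mu$ has sub-exponential tails [10], and hence a finite covariance. Applying Theorem 1 to $\boldsymbol w_i/\sqrt{2\mu}$ gives
$$
\|\mathrm{Cov}(\pi^\mu)\|\le C_P(\pi^\mu)\le C\|\mathrm{Cov}(\pi^\mu)\|\log(1+n).
$$
The step-size need not shrink with the dimension, and $\pi^\mu$ need not be close to the target law.

### B. Learning in Games with Shared Constraints

Consider a game whose costs and constraints may drift with time. Let $F_i$ stack the gradients of the agents' costs with respect to their own actions, and assume that it is $\nu$-strongly monotone and $\delta$-Lipschitz. When convex constraints are shared, the agents' penalty gradients stack into the gradient of a single convex function $p_i$ [15, App. A]. Assume that $\nabla p_i$ is $\delta_p$-Lipschitz. The penalize-then-adapt strategy of [15], with exact gradients and Gaussian perturbations of level $\vartheta>0$, reads
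$$
\boldsymbol\psi_i=\boldsymbol w_{i-1}-\rho\Lambda\nabla p_i(\boldsymbol w_{i-1}),\qquad \boldsymbol w_i=\boldsymbol\psi_i-\Lambda F_i(\boldsymbol\psi_i)+\vartheta\Lambda^{1/2}\boldsymbol v_i ,
$$
where $\rho>0$ and the diagonal matrix $\Lambda$ holds the agents' positive step-sizes.

Suppose that $\|\Lambda\|\le\min\{2\nu/\delta^2,\,2/(\rho\delta_p)\}$. The increments of both $G=F_i$ and $G=\rho\nabla p_i$ then satisfy $\Delta G^{\sf T}\Lambda\,\Delta G\le2\Delta w^{\sf T}\Delta G$, the latter by cocoercivity of convex gradients. Both steps are therefore nonexpansive in the norm $|\Lambda^{-1/2}\cdot|$, and $\boldsymbol x_i=\vartheta^{-1}\Lambda^{-1/2}\boldsymbol w_i$ obeys (1). Theorem 2 applies with
$$
\sigma^2=\vartheta^{-2}\sup_i\|\Lambda^{-1/2}\mathrm{Cov}(\boldsymbol w_i)\Lambda^{-1/2}\|
$$
whenever this is finite. The forgetting time of the network is thus determined, up to a logarithm, by the fluctuations of the actions.

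## VI. Conclusion

This work shows that nonexpansiveness and Gaussian noise suffice for the KLS bound up to a factor $\log(1+n)$, without log-concavity, reversibility, or stationarity. The dimension enters the estimates only through the entropy bound (23). Whether the logarithm is necessary for this class remains open.

## Appendix A: Proof of Lemma 1

It suffices to treat scalar $g$ and to sum over coordinates. Suppose first that $g$ is Lipschitz. For $e\in L^2(\gamma)$, the coordinate $x\mapsto\mathbb E[g(T_i(x)+\boldsymbol v_i)e(\boldsymbol v_i)]$ of $Ug$ is Lipschitz. By dominated convergence, its gradient equals
$$
T_i'(x)^{\sf T}\,\mathbb E[\nabla g(T_i(x)+\boldsymbol v_i)e(\boldsymbol v_i)]
$$
wherever $T_i$ is differentiable. Letting $e$ run over an orthonormal basis that contains the constant $1$ proves (6) and the first part of (7).

The Gaussian Poincaré inequality $C_P(\gamma)=1$, applied to $v\mapsto g(T_i(x)+v)$, gives $\ell(g)\le\mathcal E(g)$. By (6) we have $\mathcal E(Pg)\le\|P\nabla g\|^2$. The last part of (7) follows because $\ell(\nabla g)=\mathcal E(g)-\|P\nabla g\|^2$.

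Gaussian integration by parts gives $P\nabla g(x)=\mathbb E[\boldsymbol v_i\,g(T_i(x)+\boldsymbol v_i)]$. Bessel's inequality then yields $\mathcal E(Pg)\le\|P\nabla g\|^2\le\ell(g)$. By density, (6) and (7) extend to $\mathcal H$, and the bound $\mathcal E(Pg)\le\ell(g)$ extends to $L^2$.

Finally, $\mathrm{Var}\,g-\mathrm{Var}\,P^rg=\sum_{j<r}\ell(P^jg)$. The chain $\ell(g)\ge\mathcal E(Pg)\ge\ell(Pg)\ge\mathcal E(P^2g)\ge\cdots$ places every summand between $\mathcal E(P^rg)$ and $\ell(g)$. This proves (8).

## Appendix B: Proof of Lemma 2

Fix $i$ and $t\ge1$. Write $\boldsymbol x_i=\Psi(\boldsymbol x_{i-t},\boldsymbol V)$, where $\boldsymbol V\in\mathbb R^{nt}$ collects the last $t$ noise vectors. Assumption 1 gives
$$
|\Psi(x,V)-\Psi(y,V')|\le|x-y|+\sqrt t\,|V-V'|. \tag{15}
$$
We use the Gaussian isoperimetric inequality [16]. It states that $\gamma(S^\epsilon)\ge\Phi(\Phi^{-1}(\gamma(S))+\epsilon)$ for every Borel set $S$ in any dimension, where $\Phi$ is the standard normal distribution function.

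*Step 1: A Harnack inequality.* We claim that, for every Borel set $A$, the function $q=P^t1_A$ is $t^{-1/2}$-Lipschitz and satisfies
$$
q(y)\le\sqrt{q(x)}\,\exp\big(|x-y|^2/(2t)\big). \tag{16}
$$
The argument is the coupling by change of measure of [17]; see [18] for a related discrete-time argument. Run one copy of the recursion from $x$ with noises $\boldsymbol v_k$, and another from $y$ with noises $\boldsymbol v_k+\boldsymbol u_k$. After $T_k$ is applied, the shift $\boldsymbol u_k$ moves the second copy toward the first by $|x-y|/t$, or all the way if they are closer than that. The copies coincide after $t$ steps, and $\boldsymbol u_k$ depends only on earlier noises. Under the density
$$
\boldsymbol W=\exp\Big(-\sum_k\boldsymbol u_k^{\sf T}\boldsymbol v_k-\tfrac12\sum_k|\boldsymbol u_k|^2\Big),
$$
the vectors $\boldsymbol v_k+\boldsymbol u_k$ are independent standard Gaussians. Hence $q(y)=\mathbb E[\boldsymbol W1_A(\Psi(x,\boldsymbol V))]$. Since $\mathbb E\boldsymbol W^2\le e^{|x-y|^2/t}$, the Cauchy–Schwarz inequality gives (16). It also gives $|q(y)-q(x)|\le(e^{|x-y|^2/t}-1)^{1/2}$, and subdividing the segment from $x$ to $y$ proves the Lipschitz bound.

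*Step 2: Exponential concentration.* Let $d_B$ denote the distance to a set $B$, and define
$$
\alpha(R)\triangleq\sup\{\pi_j(d_B>R):\ j\in\mathbb Z,\ \pi_j(B)\ge1/2\}.
$$
If $\pi_j(B)\ge1/2$, comparing two independent copies gives $\mathrm{Var}\,d_B\ge\frac12\|d_B\|^2$. Therefore $\alpha(R)\le2D^2/R^2$.

Set $L=\lceil500D\rceil$, $t=L^2$, and $\eta=e^{-9}/5$, so that $\alpha(L)\le\eta/2$. Given $B$ with $\pi_i(B)\ge1/2$, let $q=P^t1_{\{d_B>L\}}$ and $B'=\{q\le\eta\}$. Markov's inequality gives $\pi_{i-t}(B')\ge1/2$. By (16), we have $q(y)\le5^{-1/2}<1/2$ whenever $d_{B'}(y)\le3L$. It then follows from (15) that, for every $y$,
$$
d_B(\Psi(y,\boldsymbol V))\le L+(d_{B'}(y)-3L)_+
$$
with probability at least $1/2$. The left side is $L$-Lipschitz in $\boldsymbol V$. By Gaussian isoperimetry, $d_B(\boldsymbol x_i)$ is therefore stochastically dominated by
$$
L+(d_{B'}(\boldsymbol x_{i-t})-3L)_++L\boldsymbol z_+ ,
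$$
where $\boldsymbol z$ is an independent standard normal variable.

Define $b(R)=\alpha(LR)$ for $R\ge3$, and $b(R)=1$ for $R<3$. Conditioning on $\boldsymbol z$ and taking the supremum over $i$ and $B$ gives
$$
b(R)\le\mathbb E\,b(R+2-\boldsymbol z_+),\qquad R\ge3 .
$$
Let $\boldsymbol R_k$ be the random walk that starts from $R\ge3$ and has increments distributed as $2-\boldsymbol z_+$. When stopped on first falling below $3$, the sequence $b(\boldsymbol R_k)$ is a bounded submartingale. The unstopped walk tends to $+\infty$, where $b$ vanishes. Hence $b(R)$ is at most the probability that the walk ever falls below $3$. Since $\mathbb Ee^{\boldsymbol z_+}\le\frac12+e^{1/2}<e^2$, the sequence $e^{-\boldsymbol R_k}$ is a supermartingale, and this probability is at most $e^{3-R}$. We conclude that
$$
\alpha(R)\le e^{3-R/L},\qquad R\ge0. \tag{17}
$$

*Step 3: Isoperimetry.* This step follows the approach of [14]. Let $\mathcal I=\Phi'\circ\Phi^{-1}$. Recall that $\mathcal I(s)=\mathcal I(1-s)$, and that $\mathcal I(s)\ge cs\sqrt{\log(1/s)}$ for $0<s\le3/4$. For any $t\ge1$, (15) and Gaussian isoperimetry give
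$$
P^t1_{A^\epsilon}\ge\Phi\big(\Phi^{-1}(P^t1_A)+\epsilon/\sqrt t\big).
$$
Let $p=\min\{\pi_i(A),1-\pi_i(A)\}$, which we may assume positive. Let $q$ be whichever of $P^t1_A$ and $P^t1_{A^c}$ has mean $p$. Fatou's lemma gives
$$
\pi_i^+(A)\ge t^{-1/2}\,\mathbb E\,\mathcal I(q(\boldsymbol x_{i-t})). \tag{18}
$$

If $p\ge e^{-4}$, take $t=\lceil16e^8D^2\rceil$. Step 1 gives $\mathrm{Var}\,q\le D^2/t\le p^2/16$. Thus $e^{-4}/2\le q\le3/4$ with probability at least $3/4$, and (18) gives $\pi_i^+(A)\ge c/D$.

Otherwise $\lambda\triangleq\log(1/p)>4$. Take $t=\lceil16L^2\lambda\rceil$ and $B=\{q\le2p\}$, so that $\pi_{i-t}(B)\ge1/2$. By (17), the complement of $E=\{d_B\le2L\lambda\}$ has probability at most $e^3p^2\le p/2$. Hence $\int_Eq\,d\pi_{i-t}\ge p/2$. On $E$, inequality (16) gives $q\le\sqrt{2p}\,e^{\lambda/8}\le p^{1/4}$. Therefore (18) yields
$$
\pi_i^+(A)\ge cp\sqrt{\lambda/t}\ge cp/D .
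$$

## Appendix C: Proof of Lemma 3

We may assume that $\mathcal E(f)\le1$ and $t\ge1$. For a function $g$, let $\mathcal Ag$ denote the mean of $Ug-Pg$. Orthogonality gives $\mathrm{Var}\,Ug=\mathrm{Var}\,g-|\mathcal Ag|^2$, so
$$
a_t=\sum_{s<t}|\mathcal Ag_s|^2 .
$$
For $\beta>0$, introduce the penalized distance
$$
\mathcal B(g)\triangleq\min_{h\in\mathcal H}\big\{\|g-h\|^2+\beta\,\mathcal E(h)\big\},
$$
where $h$ has the same time and value space as $g$. Fix $s$, write $g=g_s$, and let $h$ be the minimizer. Set $\Delta_s=\mathcal B(g)-\mathcal B(Ug)$. By (7) we have $\mathcal E(g)\le1$, and hence $\mathcal B(g)\le\beta$. The optimality condition is
$$
\langle g-h,\phi\rangle=\beta\langle\nabla h,\nabla\phi\rangle,\qquad\phi\in\mathcal H. \tag{19}
$$

We first treat $g-h$. Constant functions in (19) show that it has mean zero, so $U(g-h)$ has mean $\mathcal A(g-h)$. Using $Uh+\mathcal A(g-h)$ as a candidate for $\mathcal B(Ug)$ gives
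$$
\mathcal B(Ug)\le\|g-h\|^2-|\mathcal A(g-h)|^2+\beta\mathcal E(h),
$$
that is,
$$
|\mathcal A(g-h)|^2\le\Delta_s. \tag{20}
$$

We next treat $h$. Let $M$ be the mean of $\nabla h$. The mean of $Uh$ is a function of the noise vector, with variance $|\mathcal Ah|^2$ and with gradient equal to the mean of $U\nabla h$. The Gaussian Poincaré inequality, Jensen's inequality, and (7) give
$$
|\mathcal Ah|^2\le|M|^2+|\mathcal A\nabla h|^2\le|M|^2+\ell(\nabla h)\le|M|^2+\mathcal E(h)-\mathcal E(Ph). \tag{21}
$$
In (19), take $\phi$ to be the centered version of $x\mapsto M^{\sf T}x$. Then $\nabla\phi=M$ and $\|\phi\|\le\sigma|M|$. Therefore $\beta|M|\le\sigma\|g-h\|\le\sigma\sqrt\beta$, so that $|M|^2\le\sigma^2/\beta$.

To bound the remaining term in (21), use $Ph$ as a candidate for $\mathcal B(Pg)$:
$$
\mathcal B(Pg)\le\mathcal B(g)-\beta\big(\mathcal E(h)-\mathcal E(Ph)\big).
$$
Using the minimizer for $Pg$ as a candidate for $\mathcal B(Ug)$ gives
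$$
\mathcal B(Ug)\le\mathcal B(Pg)+\ell(g)\le\mathcal B(Pg)+1 .
$$
Hence $\mathcal E(h)-\mathcal E(Ph)\le(\Delta_s+1)/\beta$. Together with (20) and (21), this gives
$$
|\mathcal Ag_s|^2\le2\Delta_s+2(\sigma^2+1+\Delta_s)/\beta .
$$
The $\Delta_s$ telescope, with sum at most $\mathcal B(f)\le\beta$. Since $\sigma\ge1$, we obtain $a_t\le2\beta+2+4t\sigma^2/\beta$. The choice $\beta=\sigma\sqrt{2t}$ yields $a_t\le4\sqrt2\,\sigma\sqrt t+2\le8\sigma\sqrt t$.

## Appendix D: Proof of Lemma 4

Let $f$ be $1$-Lipschitz at time $i$. Define the following $n\times n$ matrix-valued functions at time $i-t$:
$$
\Gamma_t\triangleq\nabla g_t(\nabla g_t)^{\sf T},\qquad S_t\triangleq(\Gamma_t+I/n)^{1/2}.
$$
By (6),
$$
\Gamma_{t+1}=(T_{i-t}')^{\sf T}(P\Gamma_t)\,T_{i-t}' . \tag{22}
$$
Consequently $\mathrm{Tr}\,\Gamma_t\le1$ and $|S_t|^2\le2$ almost everywhere. We bound $\sum_t\mathrm{Var}\,S_t$ from above and from below.

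*Step 1: Upper bound.* Let $\varphi(u)=\int_0^u\log(1+ns)\,ds$, and let $H_t$ be the mean of $\mathrm{Tr}\,\varphi(\Gamma_t)$. Since $\Gamma_0$ has rank at most one,
$$
H_t\ge0,\qquad H_0\le\varphi(1)\le\log(1+n). \tag{23}
$$
For positive definite matrices $X$ and $Y$, it holds that
$$
\mathrm{Tr}[X\log X-X\log Y-X+Y]\ge|X^{1/2}-Y^{1/2}|^2. \tag{24}
$$
For scalars, this follows from $\log u\ge1-1/u$ with $u=\sqrt{X/Y}$. For matrices, each side is the sum of its scalar version over all pairs of eigenvalues, weighted by the squared inner products of the corresponding eigenvectors.

Fix $x$, and apply (24) with $X=\Gamma_t(T_{i-t}(x)+v)+I/n$ and $Y=P\Gamma_t(x)+I/n$. Note that $Y$ is the average of $X$ over $v\sim\gamma$. Moreover, $\varphi(u)$ differs from $(u+1/n)\log(u+1/n)$ by an affine function. Averaging (24) over $v$ therefore gives
$$
P[\mathrm{Tr}\,\varphi(\Gamma_t)](x)-\mathrm{Tr}\,\varphi(P\Gamma_t(x))\ge\int|X^{1/2}-Y^{1/2}|^2d\gamma\ge|US_t(x)-PS_t(x)|^2 .
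$$
By (22), the ordered eigenvalues of $\Gamma_{t+1}(x)$ are at most those of $P\Gamma_t(x)$. Since $\varphi$ is increasing, integration over $x$ gives $H_t-H_{t+1}\ge\ell(S_t)$.

By (5) and (8), we also have $\mathrm{Var}\,S_t\le\ell(S_t)+\tau\mathcal E(PS_t)\le(1+\tau)\ell(S_t)$. Hence
$$
\sum_{t\ge0}\mathrm{Var}\,S_t\le(1+\tau)\log(1+n). \tag{25}
$$

*Step 2: A gradient estimate.* Fix $t$, and set $G_j=\nabla P^jg_t$ and $e_j=\|G_j\|^2$. By (7), we have $1\ge e_0\ge e_1\ge\cdots$. The function $P^jg_t$ is obtained from $g_{t+j}$ by an orthogonal projection of the value space. Therefore
$$
G_jG_j^{\sf T}\preceq\Gamma_{t+j}\preceq S_{t+j}^2. \tag{26}
$$
We claim that, for all $j\ge0$ and $r\ge1$,
$$
e_{j+r}\le3r(e_j-e_{j+1})+3\,\mathrm{Var}\,S_{t+j}+6\sigma^2/r. \tag{27}
$$
Write $k=i-t-j$ and $S=S_{t+j}$, and let $\mathbb E'$ denote conditional expectation given $\boldsymbol x_{k-r}$. Define
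$$
\boldsymbol\Pi=T_k'(\boldsymbol x_{k-1})\cdots T_{k-r+1}'(\boldsymbol x_{k-r}),\qquad \boldsymbol J=\mathbb E'\boldsymbol\Pi,\qquad \boldsymbol Y=G_j(\boldsymbol x_k).
$$
Both $\boldsymbol\Pi$ and $\boldsymbol J$ have spectral norm at most one almost surely. Iterating (6) gives
$$
G_{j+r}(\boldsymbol x_{k-r})=\mathbb E'[\boldsymbol\Pi^{\sf T}\boldsymbol Y]=\mathbb E'[\boldsymbol\Pi^{\sf T}(\boldsymbol Y-\mathbb E'\boldsymbol Y)]+\mathbb E'[\boldsymbol J^{\sf T}\boldsymbol Y],
$$
so that
$$
\sqrt{e_{j+r}}\le\|\boldsymbol Y-\mathbb E'\boldsymbol Y\|+\|\boldsymbol J^{\sf T}\boldsymbol Y\|. \tag{28}
$$
For the first term, (8) and (7) give
$$
\|\boldsymbol Y-\mathbb E'\boldsymbol Y\|^2=\mathrm{Var}\,G_j-\mathrm{Var}\,P^rG_j\le r\,\ell(G_j)\le r(e_j-e_{j+1}).
$$
For the second term, (26) gives
$$
\|\boldsymbol J^{\sf T}\boldsymbol Y\|\le\|\boldsymbol J^{\sf T}S(\boldsymbol x_k)\|\le\sqrt{\mathrm{Var}\,S}+\|\boldsymbol J^{\sf T}\bar S\| .
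$$
Now consider the linear function $\phi(x)=\bar Sx$ at time $k$. It satisfies $\nabla P^r\phi(\boldsymbol x_{k-r})=\boldsymbol J^{\sf T}\bar S$. By (8),
$$
\|\boldsymbol J^{\sf T}\bar S\|^2=\mathcal E(P^r\phi)\le\frac{\mathrm{Var}\,\phi}{r}\le\frac{\sigma^2|\bar S|^2}{r}\le\frac{2\sigma^2}{r}.
$$
Substituting these bounds into (28) and squaring proves (27).

*Step 3: Lower bound.* Set
$$
c_0=\frac1{32C_0^2},\qquad r=\lceil24\sigma^2/c_0\rceil,\qquad s=\lceil12r/c_0\rceil .
$$
If $C_1$ is large enough, the hypothesis $D^2>C_1\sigma^2$ ensures that $r+s\le D^2/8$.

Suppose that $\mathrm{Var}\,g_t>D^2/4$. For $j\le r+s$, (7) and (8) give $\mathrm{Var}\,P^jg_t\ge D^2/4-j\ge D^2/8$. Lemma 2 then gives $e_j\ge D^2/(8\tau)\ge c_0$. Summing (27) over $0\le j<s$, we get
$$
sc_0\le3r+3\sum_{j<s}\mathrm{Var}\,S_{t+j}+\frac{sc_0}4 .
$$
Since $3r\le sc_0/4$, it follows that $\sum_{j<s}\mathrm{Var}\,S_{t+j}\ge sc_0/6$.

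Apply this to $t=0,s,2s,\dots$ for as long as $\mathrm{Var}\,g_t>D^2/4$. By (25), there is a first multiple $t$ of $s$ with $\mathrm{Var}\,g_t\le D^2/4$, and it satisfies $tc_0/6\le(1+\tau)\log(1+n)$. Since $1+\tau\le(1+4C_0^2)D^2$, this proves (11).

## Appendix E: Proofs of Theorems 1–3

*Theorem 1.* If $D^2>C_1\sigma^2$, then Lemmas 3 and 4 give, for every $1$-Lipschitz $f$ at any time,
$$
\mathrm{Var}f=a_t+\mathrm{Var}\,g_t\le8\sigma D\sqrt{C_1\log(1+n)}+D^2/4 .
$$
Taking the supremum and using $D<\infty$ gives $D\le C\sigma\sqrt{\log(1+n)}$. The same bound is immediate if $D^2\le C_1\sigma^2$. Lemma 2 now gives the upper bounds in (12). The lower bound was noted after (3).

*Theorem 2.* By (8) and (5), we have $\mathrm{Var}\,Pf\le\tau\mathcal E(Pf)\le\tau(\mathrm{Var}f-\mathrm{Var}\,Pf)$. Hence $m(t)\le(\tau/(1+\tau))^t$, and Theorem 1 gives the upper bound. A linear function $f$ with unit gradient has $\ell(f)=1$, so $\mathrm{Var}\,P^tf\ge\mathrm{Var}f-t$ by (8). Choosing $f$ and $i$ so that $\mathrm{Var}f$ approaches $\sigma^2$ gives the lower bound.

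*Theorem 3.* By (6), we have $\mathcal E(g_t)\le(1-\kappa)^{2t}\mathcal E(f)$. Take $t=\lceil1/\kappa\rceil\le2/\kappa$. Lemma 3 gives
$$
\mathrm{Var}f=a_t+\mathrm{Var}\,g_t\le\big(8\sigma\sqrt{2/\kappa}+e^{-2}\tau\big)\mathcal E(f).
$$
Since $\tau$ is finite by Lemma 2, we obtain $\tau\le8\sqrt2\,(1-e^{-2})^{-1}\sigma/\sqrt\kappa\le14\sigma/\sqrt\kappa$.

## Appendix F: Proof of Theorem 4

The covariance and both sides of the Poincaré inequality in (2) are continuous in the quadratic Wasserstein distance $W_2$. It therefore suffices to approximate $\pi$ in $W_2$ by laws that satisfy the claimed bound.

Suppose first that $F$ is $\nu$-strongly monotone and $\delta$-Lipschitz. For $\mu\le\nu/\delta^2$, the map $x\mapsto x-\mu F(x)$ is $(1-\mu\nu/2)$-Lipschitz. The Euler scheme for (14) then contracts $W_2$ by this factor, so it has an invariant law $\pi^\mu$ with finite second moments. After scaling, Theorem 1 applies to $\pi^\mu$. From $\boldsymbol x_0\sim\pi$, one Euler step differs from the diffusion by $\int_0^\mu(F(\boldsymbol x_s)-F(\boldsymbol x_0))\,ds$, whose $L^2$ norm is $O(\mu^{3/2})$. Thus
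$$
W_2(\pi^\mu,\pi)\le(1-\mu\nu/2)\,W_2(\pi^\mu,\pi)+O(\mu^{3/2}),
$$
and $W_2(\pi^\mu,\pi)\to0$ as $\mu\to0$.

In the general case, let $\pi_\epsilon$ be the invariant law of (14) with $F(x)$ replaced by the strongly monotone map $F(x)+\epsilon x$. It exists by contraction in $W_2$, and the first case applies to it. Drive stationary solutions $\boldsymbol x_t\sim\pi$ and $\boldsymbol y_t\sim\pi_\epsilon$ by the same Brownian motion. Monotonicity gives
$$
\frac d{dt}|\boldsymbol y_t-\boldsymbol x_t|^2\le-\epsilon\big(|\boldsymbol y_t|^2-|\boldsymbol x_t|^2+|\boldsymbol y_t-\boldsymbol x_t|^2\big).
$$
Taking expectations and averaging over a long time interval yields
$$
W_2^2(\pi_\epsilon,\pi)\le\int|x|^2d\pi-\int|x|^2d\pi_\epsilon. \tag{29}
$$
In particular, the family $\{\pi_\epsilon\}$ has bounded second moments and is tight.

If both equations instead start from $\boldsymbol y_0\sim\pi_\epsilon$, their solutions differ at time $t$ by at most $\epsilon\int_0^t|\boldsymbol y_s|\,ds$, which tends to zero in mean. The semigroup of (14) preserves bounded Lipschitz functions. Hence every weak limit point of $\pi_\epsilon$ as $\epsilon\to0$ is invariant for (14). The invariant law is unique, because all transition laws are equivalent to Lebesgue measure by Girsanov's theorem. Therefore $\pi_\epsilon\to\pi$ weakly. Lower semicontinuity of the second moment and (29) now give $W_2(\pi_\epsilon,\pi)\to0$.

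## References

[1] R. Kannan, L. Lovász, and M. Simonovits, "Isoperimetric problems for convex bodies and a localization lemma," *Discrete Comput. Geom.*, vol. 13, 1995.

[2] R. Eldan, "Thin shell implies spectral gap up to polylog via a stochastic localization scheme," *Geom. Funct. Anal.*, vol. 23, 2013.

[3] Y. T. Lee and S. S. Vempala, "Eldan's stochastic localization and the KLS conjecture: Isoperimetry, concentration and mixing," *Ann. of Math.*, vol. 199, 2024.

[4] Y. Chen, "An almost constant lower bound of the isoperimetric coefficient in the KLS conjecture," *Geom. Funct. Anal.*, vol. 31, 2021.

[5] B. Klartag, "Logarithmic bounds for isoperimetry and slices of convex sets," *Ars Inven. Anal.*, 2023.

[6] Z. Song and X. Zhang, "An $O(1)$ bound for the KLS constant," arXiv:2610.01447, 2026.

[7] P. Bizeul, B. Klartag, and J. Lehec, "Presenting a proof of the Kannan–Lovász–Simonovits conjecture," arXiv:2610.05474, 2026.

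[8] K. Balasubramanian and S. Kasiviswanathan, "A dimension-free bound on the Poincaré constant of isotropic log-concave measures," arXiv:2610.07728, 2026.

[9] S. S. Vempala and A. Wibisono, "Rapid convergence of the unadjusted Langevin algorithm: Isoperimetry suffices," in *Proc. NeurIPS*, 2019; revised as arXiv:1903.08568v4.

[10] J. M. Altschuler and K. Talwar, "Concentration of the Langevin algorithm's stationary distribution," arXiv:2212.12629, 2022.

[11] J. M. Altschuler and K. Talwar, "Resolving the mixing time of the Langevin algorithm to its stationary distribution for log-concave sampling," in *Proc. COLT*, 2023.

[12] P. Monmarché and S. Wang, "Logarithmic Sobolev inequalities for non-equilibrium steady states," arXiv preprint, 2024.

[13] E. Milman, "On the role of convexity in isoperimetry, spectral gap and concentration," *Invent. Math.*, vol. 177, 2009.

[14] M. Ledoux, "From concentration to isoperimetry: Semigroup proofs," *Contemp. Math.*, vol. 545, 2011.

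[15] C.-K. Yu, M. van der Schaar, and A. H. Sayed, "Distributed learning for stochastic generalized Nash equilibrium problems," arXiv:1608.00039, 2016.

[16] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.

[17] M. Arnaudon, A. Thalmaier, and F.-Y. Wang, "Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below," *Bull. Sci. Math.*, vol. 130, 2006.

[18] V. Feldman, I. Mironov, K. Talwar, and A. Thakurta, "Privacy amplification by iteration," in *Proc. IEEE FOCS*, 2018.
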